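\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{rem}{\begin{remark}\rm}{\end{remark}}
\def\pf{\noindent{\bf Proof. }}
\def\qed{\hfill$\Box$\par\medskip}
\def\Q{\mathbb Q}
\def\LL{\mathbb L}
\def\M{\mathcal M}
\def\cc{\mathcal C}
\def\E{\mathcal E}
\def\wt{\widetilde}
\def\wh{\widehat}
\def\ep{\varepsilon}

\title{\bf Tautological relations on $\M_g$ in cobordism\\ and the Witt algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Faber--Zagier relations hold in rational algebraic cobordism,
and hence in $K$-theory, with coefficients that do not depend on the formal
group law. The only correction is an exponential factor in the class of the
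universal curve. Conversely, one series of cobordism relations in two variables
accounts for the whole Faber--Zagier ideal. Both facts come from an action of
the Witt algebra. This action also gives explicit derivations of the
Faber--Zagier ring and of Faber's Gorenstein ring in every genus, and
differential equations that characterize Faber's intersection numbers.
\end{abstract}

\bigskip

Fix $g\ge2$. We work over $\mathbb C$, with rational coefficients. Let
$\pi:\cc_g\to\M_g$ be the universal curve and let $\psi=c_1(\omega_\pi)$. The
classes $\kappa_a=\pi_*(\psi^{a+1})$ generate the tautological subring
$R^*(\M_g)$ of the Chow ring. Note that $\kappa_0=2g-2$ and $\kappa_{-1}=0$.

Faber \cite{fa} conjectured that $\kappa_1,\dots,\kappa_{[g/3]}$ already
generate. Morita \cite{mo} proved this in cohomology, and Ionel \cite{io}
proved it in the Chow ring. Her lowest relations are governed by the series
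$\sum\frac{(6i)!}{(3i)!(2i)!}t^i$. The same series enters a larger system of
relations, indexed by partitions, which was found by Faber and Zagier and
proved by Pandharipande and Pixton \cite{pp}. The Faber--Zagier conjecture says
that there are no other relations. Faber checked it for $g\le23$, where the
ring is Gorenstein. Pixton \cite{pi} recently proved it for $g=25$, where the
ring is not Gorenstein.

This paper describes a symmetry of these relations. It is easiest to see in
algebraic cobordism $\Omega^*$. A family of curves has cobordism kappa classes
$K_a$, $a\ge-1$, and now $K_{-1}=\pi_*1$ does not vanish. By Riemann--Roch each
$K_a$ is a combination of all the $\kappa_b$ with $b\ge a$, with coefficients
taken from the universal formal group law. One would therefore expect the
relations among the $K_a$ to involve those coefficients. They need not.
Writing $\Psi(t,p)$ for the series of Faber and Zagier, and $[\;\cdot\;]_{t^r}$
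for the coefficient of $t^r$, we prove in Theorem \ref{T.cob} that
\[
\left[\;\exp\Big(-\frac{K_{-1}}{864\,t}
-\sum_{a\ge0}K_a\,t^a\,[\log\Psi]_{t^a}\Big)\right]_{t^rp^\sigma}=0
\]
for the same pairs $(r,\sigma)$ as in the Chow ring. In the other direction,
Theorem \ref{T.gen} shows that the partitions $\sigma=(1,\dots,1)$ suffice.
Expanding only those relations in the coefficients of the formal group law
gives generators for the whole Faber--Zagier ideal.

A part of this symmetry survives without $K_{-1}$. For $k\ge2$ the derivation
\[
D_k(\kappa_a)=a\big((2g-2)\,\kappa_{a+k}-\kappa_{k-1}\kappa_{a+1}\big)
\]
preserves both the Faber--Zagier ideal and the kernel of Faber's pairing
(Theorems \ref{T.der} and \ref{T.fab}). These two ideals bound the true ideal
of relations from below and from above.

We do not prove the Faber--Zagier conjecture, and we obtain no new case of it.
For general $g$ we also do not know whether the $D_k$ preserve the true ideal,
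although the conjecture implies that they do.

\medskip
Section 1 states the results and reduces the cobordism relations to an
identity of power series. Section 2 constructs the action of the Witt algebra
and proves the statements about the Faber--Zagier ideal. Section 3 treats
Faber's pairing. The Appendix shows that for surfaces with boundary the whole
positive Witt algebra acts, with no correction term.

\section{Relations in cobordism}

We first recall the known relations. Let $S=\Q[x_1,x_2,\dots]$, graded by
$\deg x_a=a$, and put $x_0=2g-2$. For a power series $f=\sum f_at^a$ write
$\{f\}=\sum_{a\ge0}f_ax_at^a$. Let
\[
A=\sum_{i\ge0}\frac{(6i)!}{(3i)!(2i)!}\,t^i,\qquad
B=\sum_{i\ge0}\frac{(6i)!}{(3i)!(2i)!}\,\frac{6i+1}{6i-1}\,t^i .
\]
Put $e_{3j}=t^jA$ and $e_{3j+1}=t^jB$ for $j\ge0$. With variables
$p_1,p_3,p_4,p_6,\dots$ and with $p_0=1$, let
\[
\Psi=\sum_{i\ge0,\ i\not\equiv2\bmod3}p_i\,e_i .
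\]
All partitions $\sigma$ below have no part congruent to $2$ modulo $3$. We
write $p^\sigma=\prod p_{\sigma_i}$ and $|\sigma|=\sum\sigma_i$.

\begin{defn}
A pair $(r,\sigma)$ is {\em admissible} if $3r-|\sigma|-g-1$ is even and
nonnegative. Let
\[
R_{r,\sigma}=\big[\exp(-\{\log\Psi\})\big]_{t^rp^\sigma}\in S_r .
\]
The Faber--Zagier ideal $I_g\subset S$ is generated by the $R_{r,\sigma}$ with
$(r,\sigma)$ admissible.
\end{defn}

By \cite[Theorem 1]{pp}, the map $S\to R^*(\M_g)$, $x_a\mapsto\kappa_a$,
vanishes on $I_g$.

Now adjoin a variable $x_{-1}$, and let
$\wh S=\prod_{d\ge0}\Q[x_{-1}]\otimes S_d$. The corrected relations are the
elements
\begin{equation}\label{def.tilde}
\wt R_{r,\sigma}=\sum_{i\ge0}\frac1{i!}\Big(-\frac{x_{-1}}{864}\Big)^i
R_{r+i,\sigma}\in\wh S .
\end{equation}

Let $\pi:C\to X$ be a smooth projective family of connected curves of genus
$g$ over a smooth quasi-projective variety. Using the first Chern class and
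the pushforward of algebraic cobordism \cite{lm}, define
\[
K_a=\pi_*\big((-c_1(T_\pi))^{a+1}\big)\in\Omega^a(X)_\Q,\qquad a\ge-1 .
\]

\begin{theorem}\label{T.cob}
We have $K_0=2g-2$. For every admissible pair $(r,\sigma)$,
\[
\wt R_{r,\sigma}(K_{-1},K_1,K_2,\dots)=0\quad\mbox{ in }\ \Omega^r(X)_\Q .
\]
\end{theorem}

\pf The sum is finite, because $\Omega^d(X)=0$ for $d>\dim X$. Let $\LL$ be
the Lazard ring, and let $f(t)=t+\cdots\in\LL_\Q[[t]]$ be the exponential of
the universal formal group law. We use the Riemann--Roch theorem of Levine and
Morel \cite{lm}. It gives natural ring isomorphisms
$\Omega^*(Y)_\Q\cong A^*(Y)\otimes\LL_\Q$ for smooth quasi-projective $Y$.
Under them $c_1(L)$ becomes $f(c_1(L))$, and the pushforward along $\pi$
becomes $\alpha\mapsto\pi_*(\alpha\cdot y/f(y))$, where $y=c_1(T_\pi)=-\psi$.

Put $h(t)=-f(-t)$. Then $-c_1(T_\pi)$ becomes $h(\psi)$, and
\begin{equation}\label{RR}
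K_a=\pi_*\big(\psi\,h(\psi)^a\big)=\sum_{i\ge0}\,[h(t)^a]_{t^i}\;\kappa_i,
\qquad a\ge-1 .
\end{equation}
In particular $K_0=\kappa_0$. Proposition \ref{P.h} below shows that the
substitution (\ref{RR}) turns $\wt R_{r,\sigma}$ into a combination of
elements of $I_g$. These vanish in $A^*(X)_\Q$. \qed

\begin{rem}
Proposition \ref{P.h} applies to every series $h=t+O(t^2)$. For $h=e^t-1$, the
Grothendieck--Riemann--Roch theorem gives the same relations in $K^0(X)_\Q$
among the classes
\[
K_a=R\pi_*\big((\omega_\pi-1)^{a+1}\big).
\]
They are relations among tensor products of the bundles $\pi_*\omega_\pi^n$
and the dual of the Hodge bundle.
\end{rem}

To state the converse we use the universal form of (\ref{RR}). Let
$\Lambda=\Q[h_1,h_2,\dots]$ and $h=t+h_1t^2+h_2t^3+\cdots$. Put
\begin{equation}\label{def.xh}
x_a^h=\sum_{i\ge0}\,[h^a]_{t^i}\;x_i\ \in\ \prod_{d\ge0}\Lambda\otimes S_d,
\qquad a\ge-1 .
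\end{equation}
For $a\ge1$ this series begins in degree $a$, so $F(x^h)$ is defined for every
$F\in\wh S$. By the {\em coefficients} of $F(x^h)$ we mean the elements of the
spaces $S_d$ that multiply the monomials in $h_1,h_2,\dots$.

\begin{theorem}\label{T.gen}
The ideal $I_g$ is generated by the coefficients of $\wt R_{r,(1^n)}(x^h)$,
where $n\ge0$ and $3r-n-g-1$ is even and nonnegative.
\end{theorem}

Thus the one series $\exp\big(-x_{-1}/(864t)-\{\log(A+pB)\}\big)$, read in
cobordism, replaces the infinitely many variables $p_i$.

\medskip
The infinitesimal changes of $h$ act through the continuous derivations
\[
L_k(x_a)=a\,x_{a+k}\qquad(k\ge1,\ a\ge-1)
\]
of $\wh S$. They preserve $S$ and satisfy the relations
$[L_k,L_l]=(l-k)L_{k+l}$ of the positive Witt algebra. (It is classical that
this Lie algebra acts on cobordism, through the Landweber--Novikov
operations.) For $k\ge2$ define a derivation of $S$ by
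\[
D_k=x_0L_k-x_{k-1}L_1 .
\]

\begin{theorem}\label{T.der}
For all $g\ge2$ and $k\ge2$ we have $D_k(I_g)\subset I_g$.
\end{theorem}

The group $R^{g-2}(\M_g)$ is one-dimensional, with basis $\kappa_{g-2}$
\cite{lo,fa}. Define a linear form $\ep$ on $S$ by
$P(\kappa)=\ep(P)\,\kappa_{g-2}$ for $P\in S_{g-2}$, and by zero in the other
degrees. Let
\[
J_g=\{\,P\in S\;|\;\ep(PQ)=0\mbox{ for all }Q\in S\,\}.
\]
Then $S/J_g$ is the Gorenstein ring proposed in \cite{fa}.

\begin{theorem}\label{T.fab}
For $k\ge2$ put $w_k=\big((2k+1)g-k-2\big)x_k-\frac32\,x_1x_{k-1}$. Then
\begin{equation}\label{constraint}
\ep(D_kP)=\ep(w_kP)\qquad\mbox{for all }k\ge2\mbox{ and }P\in S .
\end{equation}
Up to a scalar, $\ep$ is the only linear form on $S_{g-2}$ that satisfies
these equations. Moreover $D_k(J_g)\subset J_g$.
\end{theorem}

\begin{rem}
Here are two checks against the tables of \cite{fa}. For $g=4$, $k=2$ and
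$P=1$, equation (\ref{constraint}) reads $3\kappa_1^2=32\kappa_2$.

For $g=5$ the first relation is $R_{2,\emptyset}=1800x_1^2-25920x_2$, and
\[
R_{3,\emptyset}=-36000x_1^3+1555200x_1x_2-22913280x_3 .
\]
The coefficient of $h_1$ in $\wt R_{2,\emptyset}(x^h)$ is
$L_1R_{2,\emptyset}+\frac8{864}R_{3,\emptyset}$. Since
$\kappa_1^3=288\kappa_3$ and $\kappa_1\kappa_2=20\kappa_3$, its two terms give
$20160\kappa_3$ and $-20160\kappa_3$. So the factor involving $K_{-1}$ cannot
be omitted from Theorem \ref{T.cob}, and $L_1$ alone does not preserve $I_5$.
\end{rem}

\section{Generating functions}

The aim of this section is to trade the operators $L_k$, which act on the
variables $x_a$, for operators acting on the variables $p_i$. We begin with
the differential equations of $A$ and $B$. They are a well-known form of the
Airy equation (see \cite{bjp}). Put
\[
\theta=t\frac{d}{dt},\qquad \nabla=\theta-\frac1{864\,t}.
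\]

\begin{lemma}\label{L.ode}
For $j\ge0$ and $k\ge1$,
\begin{align*}
t^k\nabla e_{3j}&=\Big(j-\frac16\Big)e_{3j+3k}+\frac1{864}\,e_{3j+3k-2},\\
t^k\nabla e_{3j+1}&=\Big(j+\frac16\Big)e_{3j+3k+1}+\frac1{864}\,e_{3j+3k-3}.
\end{align*}
\end{lemma}

\pf Let $a_i$ and $b_i$ be the coefficients of $A$ and $B$. For $i\ge1$ we
have $i\,a_i=12(6i-1)(6i-5)a_{i-1}$, so
\[
a_i+b_i=\frac{12i}{6i-1}\,a_i=144(6i-5)a_{i-1}.
\]
Also $a_0+b_0=0$. Hence $A+B=144\,t\,(6\theta+1)A$. By definition
$(6\theta-1)B=(6\theta+1)A$. These two identities can be rewritten as
\[
\nabla A=-\frac A6+\frac B{864\,t},\qquad
\nabla B=\frac B6+\frac A{864\,t}.
\]
The lemma follows, since $\nabla(t^jF)=t^j(\nabla+j)F$. \qed

The point is that the index of $e_i$ rises by $3k$, $3k-2$ or $3k-4$. With
$\theta$ in place of $\nabla$ it would also rise by $3k-3$, and this would
break the parity condition on admissible pairs.

Write $\partial_i=\partial/\partial p_i$ for $i\ge1$, and put
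\[
\partial_0=-x_0-\sum_{i\ge1}p_i\partial_i .
\]
If $p_i$ is given weight $i$, then $\partial_i$ lowers weights by $i$ for
every $i\ge0$. Set $\alpha_{3j}=j-\frac16$ and $\alpha_{3j+1}=j+\frac16$.
Recalling that $p_0=1$, define
\begin{align*}
U_k&=\sum_ip_i\,\partial_{i+3k},\\
V_k&=\sum_i\alpha_i\,p_i\,\partial_{i+3k}
+\frac1{864}\sum_{j\ge0}\big(p_{3j}\,\partial_{3j+3k-2}
+p_{3j+1}\,\partial_{3j+3k-3}\big).
\end{align*}
Put $R_{r,\sigma}=0$ for $r<0$. Then (\ref{def.tilde}) makes sense for all
$r\in\mathbb Z$, and its generating function is
\[
E=\sum_{r,\sigma}\wt R_{r,\sigma}\,t^rp^\sigma
=\exp\Big(-\frac{x_{-1}}{864\,t}-\{\log\Psi\}\Big).
\]

\begin{prop}\label{P.witt}
For $k\ge1$ we have
\begin{equation}\label{witt}
t^kx_kE=-U_kE,\qquad t^kL_kE=V_kE .
\end{equation}
In particular, if $(r,\sigma)$ is admissible, then $L_k\wt R_{r,\sigma}$ is a
finite linear combination of elements $\wt R_{r+k,\tau}$ with $(r+k,\tau)$
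admissible.
\end{prop}

\pf For $i\ge1$ we have $\partial_iE=-\{e_i/\Psi\}E$. The same holds for
$i=0$, because $e_0=\Psi-\sum_{i\ge1}p_ie_i$ and $\{1\}=x_0$. Since
$t^ke_i=e_{i+3k}$, we get $U_kE=-\{t^k\}E=-t^kx_kE$. In the same way Lemma
\ref{L.ode} gives
\[
V_kE=-\{t^k\nabla\Psi/\Psi\}E
=\Big(-\{t^k\theta\log\Psi\}+\frac{x_{k-1}t^{k-1}}{864}\Big)E .
\]
The right side equals $t^kL_kE$, because $t^kL_k\{f\}=\{t^k\theta f\}$ and
$L_kx_{-1}=-x_{k-1}$. This proves (\ref{witt}).

Now take the coefficient of $t^{r+k}p^\sigma$ in the second identity. It
expresses $L_k\wt R_{r,\sigma}$ through elements $\wt R_{r+k,\tau}$ with
$|\tau|-|\sigma|\in\{3k,3k-2,3k-4\}$. For these, $3(r+k)-|\tau|$ exceeds
$3r-|\sigma|$ by $0$, $2$ or $4$. \qed

Next we integrate this action.

\begin{prop}\label{P.h}
If $(r,\sigma)$ is admissible, then all coefficients of
$\wt R_{r,\sigma}(x^h)$ lie in $I_g$.
\end{prop}

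\pf Fix $N$, and work in the ring
$\Lambda[s]\otimes\big(S/(I_g+S_{>N})\big)$. Let $H=t+s(h-t)$. Since
$H=t+O(t^2)$ and $\partial_sH=O(t^2)$, there are $v_k\in\Lambda[s]$ with
$\partial_sH=\sum_{k\ge1}v_kH^{k+1}$. Define $x_a^H$ as in (\ref{def.xh}).
Then
\[
\partial_sx_a^H=\sum_{k\ge1}v_k\,a\,x_{a+k}^H\qquad\mbox{for all }a\ge-1 .
\]
By the chain rule,
\begin{equation}\label{flow}
\partial_s\,\wt R_{r,\sigma}(x^H)
=\sum_{k\ge1}v_k\,(L_k\wt R_{r,\sigma})(x^H).
\end{equation}

We show by descending induction on $r$ that $\wt R_{r,\sigma}(x^H)=0$ for all
admissible pairs. This element has no component of degree less than $r$, so it
vanishes for $r>N$. For smaller $r$, Proposition \ref{P.witt} and the
inductive hypothesis show that (\ref{flow}) is zero. So
$\wt R_{r,\sigma}(x^H)$ equals its value at $s=0$. There $H=t$, so
$x_{-1}^H=0$ and $x_a^H=x_a$ for $a\ge1$. The value is therefore
$R_{r,\sigma}$, which is zero modulo $I_g$.

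Setting $s=1$ and letting $N$ grow gives the result. \qed

This completes the proof of Theorem \ref{T.cob}.

\bigskip\noindent{\bf Proof of Theorem \ref{T.gen}.}
Let $I$ be the homogeneous ideal generated by the coefficients in the
statement. Proposition \ref{P.h} gives $I\subset I_g$. Let
$\mathcal I\subset\wh S$ be the set of all $F$ such that every coefficient of
$F(x^h)$ lies in $I$. It is an ideal.

It is also stable under each $L_k$. Indeed, replacing $h$ by $h+sh^{k+1}$
amounts to a ring homomorphism $\Lambda\to\Lambda[s]$, which keeps all
coefficients in $I$. The coefficient of $s$ in the resulting series is
$(L_kF)(x^h)$.

We claim that $\wt R_{r,\tau}\in\mathcal I$ for every admissible $(r,\tau)$.
Setting all $h_i=0$ then gives $R_{r,\tau}\in I$, which proves the theorem.

Let $m(\tau)$ be the number of parts of $\tau$ greater than $1$. We use
induction on the pair $(|\tau|,m(\tau))$ in lexicographic order, for all $r$
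at once. The case $m(\tau)=0$ holds by the definition of $I$. Otherwise $\tau$
has a part $3k$ or $3k+1$ with $k\ge1$. By (\ref{witt}),
\begin{align}
t^k\Big(L_k+\frac{x_k}6\Big)E&=\Big(-\frac13\,\partial_{3k}
+\sum_{i\ge3}\Big(\alpha_i-\frac16\Big)p_i\partial_{i+3k}+\cdots\Big)E,
\label{plus}\\
t^k\Big(L_k-\frac{x_k}6\Big)E&=\Big(\frac13\,p_1\partial_{3k+1}
+\sum_{i\ge3}\Big(\alpha_i+\frac16\Big)p_i\partial_{i+3k}+\cdots\Big)E,
\label{minus}
\end{align}
where the dots stand for the terms of $V_k$ with the factor $1/864$.

If the chosen part is $3k$, delete it from $\tau$ to obtain $\sigma$, and use
(\ref{plus}). If it is $3k+1$, replace it by $1$ to obtain $\sigma$, and use
(\ref{minus}). In both cases $|\sigma|=|\tau|-3k$ and $m(\sigma)=m(\tau)-1$,
and $(r-k,\sigma)$ is admissible.

Take the coefficient of $t^rp^\sigma$. On the left we get
$(L_k\pm x_k/6)\wt R_{r-k,\sigma}$, which lies in $\mathcal I$ by induction.
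On the right, the first term gives a nonzero multiple of $\wt R_{r,\tau}$. The
sum over $i\ge3$ gives elements $\wt R_{r,\tau'}$ with $|\tau'|=|\tau|$ and
$m(\tau')=m(\tau)-1$. The remaining terms give elements $\wt R_{r,\tau'}$ with
$|\tau'|=|\tau|-2$ or $|\tau|-4$. All these pairs $(r,\tau')$ are admissible,
so the corresponding elements lie in $\mathcal I$ by induction. The claim
follows. \qed

\bigskip\noindent{\bf Proof of Theorem \ref{T.der}.}
Let $(r,\sigma)$ be admissible. Apply $L_k$ to (\ref{def.tilde}), and then set
$x_{-1}=0$. By Proposition \ref{P.witt},
\[
L_kR_{r,\sigma}+\frac{x_{k-1}}{864}\,R_{r+1,\sigma}\in I_g
\qquad\mbox{for all }k\ge1 .
\]
Multiply this by $x_0$, and subtract $x_{k-1}$ times the case $k=1$. The terms
with $R_{r+1,\sigma}$ cancel, and we get $D_kR_{r,\sigma}\in I_g$. Since $D_k$
is a derivation, it preserves $I_g$. \qed

\section{Properties of Faber's pairing}

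The geometric input of this section is Faber's formula for $\ep$. It was
conjectured in \cite{fa}, and it follows from the work of Getzler and
Pandharipande \cite{gp} together with that of Givental \cite{gi}. Let
$a_1,\dots,a_n$ be positive integers with sum $g-2$. For a permutation $\rho$
of $\{1,\dots,n\}$, let $x_\rho$ be the product, over the cycles $\gamma$ of
$\rho$, of the variables $x_{a(\gamma)}$, where
$a(\gamma)=\sum_{i\in\gamma}a_i$. Then
\begin{equation}\label{faber}
\sum_\rho\ep(x_\rho)=
\frac{(2g+n-3)!\,(2g-3)!!}{(2g-2)!\,\prod_i(2a_i+1)!!}.
\end{equation}

We first rewrite this as a generating function. Let
$\Phi=1-\sum_{a\ge1}T_at^a$, with independent variables $T_a$, and put
\[
\E(\Phi)=\exp\Big(-\sum_{a\ge1}x_a\,[\log\Phi]_{t^a}\Big).
\]
There are $(\ell-1)!$ cyclic permutations of $\ell$ letters. So the
exponential formula gives
\[
\E(\Phi)=\sum_{n\ge0}\frac1{n!}\sum_{a_1,\dots,a_n\ge1}
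T_{a_1}\cdots T_{a_n}\sum_\rho x_\rho .
\]
The sum $\sum_\rho x_\rho$ equals $x_{a_1}\cdots x_{a_n}$ plus monomials with
fewer factors. Hence the coefficients of the monomials in $T$ form a basis of
$S$.

Define a linear map $\beta$ by $\beta(t^a)=z^a/(2a+1)!!$. Put $m=2g-2$ and
$c=(2g-3)!!/m$. By the binomial theorem, (\ref{faber}) is equivalent to
\begin{equation}\label{ep.gen}
\ep(\E(\Phi))=c\,\big[(\beta\Phi)^{-m}\big]_{z^{g-2}} .
\end{equation}
Since the coefficients of $\E(\Phi)$ form a basis, there is a unique linear
form $\eta$ on $S$ with
\begin{equation}\label{eta.gen}
\eta(\E(\Phi))=\frac c2\,\big[z\,(\beta\Phi)^{-m}\big]_{z^{g-2}} .
\end{equation}
It will play the role that $R_{r+1,\sigma}$ played in the proof of Theorem
\ref{T.der}.

\begin{lemma}\label{L.ep}
For all $k\ge1$ and $P\in S$,
\[
\ep(L_kP)=\Big(k+\frac12\Big)\ep(x_kP)-\eta(x_{k-1}P).
\]
\end{lemma}

\pf It is enough to check this for $P=\E(\Phi)$. For a series $G$ in $t$
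without constant term, let $\delta_G$ denote the derivative at $s=0$ under
$\Phi\mapsto\Phi+sG$. From the definition of $\E$,
\[
L_k\E=\delta_{t^k\theta\Phi}\,\E,\qquad
x_k\E=-\delta_{t^k\Phi}\,\E\qquad(k\ge1).
\]
Therefore $\big(L_k-(k+\frac12)x_k\big)\E=\delta_G\E$, where
$G=t^k(\theta+k+\frac12)\Phi$. We have
$\beta G=\frac z2\,\beta(t^{k-1}\Phi)$, because
\[
\frac{a+k+\frac12}{(2a+2k+1)!!}=\frac12\cdot\frac1{(2a+2k-1)!!}.
\]
Differentiating (\ref{ep.gen}) now gives
\[
\ep(\delta_G\E)=-\frac{cm}2\,
\big[z\,(\beta\Phi)^{-m-1}\beta(t^{k-1}\Phi)\big]_{z^{g-2}} .
\]
The right side equals $-\eta(x_{k-1}\E)$. For $k\ge2$ this follows by
differentiating (\ref{eta.gen}). For $k=1$ it follows from (\ref{eta.gen})
itself, since $x_0=m$. \qed

\noindent{\bf Proof of Theorem \ref{T.fab}.}
Apply Lemma \ref{L.ep} first to $L_k$ and $x_0P$, and then to $L_1$ and
$x_{k-1}P$. This gives
\begin{align*}
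\ep(x_0L_kP)&=\Big(k+\frac12\Big)x_0\,\ep(x_kP)-x_0\,\eta(x_{k-1}P),\\
\ep(x_{k-1}L_1P)+(k-1)\ep(x_kP)&=\frac32\,\ep(x_1x_{k-1}P)-x_0\,\eta(x_{k-1}P).
\end{align*}
Subtracting yields (\ref{constraint}), since
$(k+\frac12)x_0+k-1=(2k+1)g-k-2$.

If $P\in J_g$, then for every $Q\in S$
\[
\ep(Q\,D_kP)=\ep(w_kPQ)-\ep(P\,D_kQ)=0 .
\]
So $D_kP\in J_g$.

For the uniqueness, let $W\subset S$ be the span of all the elements
$(D_k-w_k)P$. It suffices to show that a monomial with at least two factors is
congruent modulo $W$ to a combination of monomials with fewer factors. Let $P$
be a monomial with $n$ factors. We write $\equiv$ for congruence modulo $W$
and modulo monomials with at most $n+1$ factors. The element $(D_k-w_k)P$
gives
\begin{equation}\label{red1}
x_1x_{k-1}P\equiv0\qquad(k\ge2).
\end{equation}
For $k,l\ge2$ consider $(D_k-w_k)(x_{l-1}P)-(D_l-w_l)(x_{k-1}P)$. The terms
$x_{k-1}x_{l-1}L_1P$ and $x_1x_{k-1}x_{l-1}P$ cancel. After division by $x_0$,
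what remains gives
\begin{equation}\label{red2}
\Big(k+\frac12\Big)x_kx_{l-1}P\equiv\Big(l+\frac12\Big)x_{k-1}x_lP .
\end{equation}
Given a monomial $x_ax_bP$, we use (\ref{red2}) repeatedly to lower $a$ to
$1$, and then apply (\ref{red1}). \qed

\section{Appendix}

For surfaces with boundary the parity condition disappears, and the correction
term is no longer needed. Let $\Gamma_g^1$ be the mapping class group of a
surface of genus $g$ with one boundary component. Let $I_g^1\subset S$ be the
ideal generated by all $R_{r,\sigma}$ with $3r>g+|\sigma|$.

\begin{prop}
The ideal $I_g^1$ maps to zero in $H^*(\Gamma_g^1,\Q)$, and
$L_k(I_g^1)\subset I_g^1$ for all $k\ge1$.
\end{prop}

\pf We can cap the boundary with a disc or with a one-holed torus. So the
classes $\kappa_a$, $a\ge1$, on $\Gamma_g^1$ are pulled back both from $\M_g$
and from $\M_{g+1}$. Suppose $3r>g+|\sigma|$. Then $(r,\sigma)$ is admissible
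either in genus $g$ or in genus $g+1$. In the first case $R_{r,\sigma}$
vanishes on $\Gamma_g^1$.

For the second case, note that passing from $g$ to $g+1$ raises $x_0$ by $2$.
This multiplies $\exp(-\{\log\Psi\})$ by $(1-p_1)^{-2}$, since
$\Psi|_{t=0}=1-p_1$. The relation in genus $g+1$ is therefore $R_{r,\sigma}$
plus a combination of elements $R_{r,\sigma'}$ with $|\sigma'|<|\sigma|$. The
first assertion follows by induction on $|\sigma|$.

Finally, (\ref{witt}) at $x_{-1}=0$ expresses $L_kR_{r,\sigma}$ through
$x_{k-1}R_{r+1,\sigma}$ and elements $R_{r+k,\tau}$ with
$|\tau|\le|\sigma|+3k$. All of these lie in $I_g^1$. \qed

\end{document}
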